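\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\T{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Cov{\mathrm{Cov}}

\begin{document}

\begin{center}
{\Large\sc Sharp mixing rates for Hawkes processes\\ and spectral estimation from count data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.}
This paper determines the mixing rates of stationary linear Hawkes processes.
Strong mixing was known at rate $r^{-\delta}$ for reproduction kernels with a moment of order $1+\delta$.
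We show that every subcritical Hawkes process is strongly mixing, and even interlaced $\rho$-mixing, with no condition on its kernel.
We obtain matching upper and lower bounds, up to constant factors in size and in time scale, for the interlaced coefficients of all kernels and for the strong mixing coefficients of all non-increasing kernels.
For any $\delta>0$, the strong mixing rate is $\mathcal O(r^{-\delta})$ if and only if the tail of the kernel is $\mathcal O(r^{-\delta})$.
As an application, we remove the moment condition from the asymptotic theory of Whittle estimation from count data.

\section{Introduction}

In the point processes of \citet{Hawkes1971}, each event raises the rate of later events by an amount given by a reproduction function $h$.
When $\int h<1$, the stationary process is a superposition of independent subcritical family trees \citep{HawkesOakes1974}.
Many of the kernels fitted in seismology and finance are heavy-tailed, and some have no finite mean.

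When only the numbers of events in regular bins are recorded, \citet{CheyssonLang2022} proposed to estimate the parameters by the method of \citet{Whittle1953}.
Their analysis rests on a bound for the strong mixing coefficient of \citet{Rosenblatt1956}: if $h$ has a moment of order $1+\delta$, then $\alpha_N(r)=\mathcal O(r^{-\delta})$.
From it they derived consistency and asymptotic normality under a moment of order $2+\delta$.
\citet{Boly2023} treated multivariate processes, obtaining the rates $\mathcal O(r^{-\gamma})$, $\gamma<\delta$, under a moment of order $1+\delta$.
Both proofs use an inequality for associated processes \citep{Poinas2019}, which bounds $\alpha_N(r)$ by the covariance between the total counts on two half-lines.
This covariance is infinite when the kernel has no mean.

Related results include exponential $\beta$-mixing for exponential kernels \citep{Dion2021} and the regeneration structure of \citet{Graham2021}.
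More recently, \citet{Tang2026} handled heavy tails by using cumulants instead of mixing.
For continuously observed multivariate processes, they proved that the Whittle estimator is consistent without moment conditions, and asymptotically normal under a moment of order greater than $1/2$.

In this article, we show that mixing needs no moment at all, and we identify its rate.
A moment of order $\delta$ already gives $\alpha_N(r)=o(r^{-\delta})$, and this exponent is optimal.
The upper bound holds for the maximal correlation between any two sets at distance $r$, however they are interlaced.
This is a much stronger property, which yields central limit theorems without any rate \citep{Bradley1992}.
For count models it was proved by \citet{Bradley2015} in the case of INAR(1) sequences with Poisson innovations.

Our approach replaces the covariance of counts by an operator norm.
A Poisson tensorisation argument reduces the maximal correlation to that of a single tree.
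This step is an analogue of the classical tensorisation of maximal correlation \citep{Witsenhausen1975}; see \citet{ChangChen2024} for the corresponding formula for L\'evy processes.
The main new step is a Schur test for one tree, with a test function that sums weights over the genealogical paths joining the observed points.

Section \ref{sec:def} introduces the model.
Section \ref{sec:mixing} states the mixing results, which are proved in the appendices.
Section \ref{sec:estimation} applies them to estimation from bin counts, Section \ref{sec:examples} works out three kernels, and Section \ref{sec:conclusion} lists what remains open.

\section{The Hawkes process and its count process}
\label{sec:def}

\subsection{Notation}
For a point process $N$ and a Borel set $A$, let $\mathcal E(A)$ be the $\sigma$-algebra generated by the restriction of $N$ to $A$.
We write $|A|$ for the Lebesgue measure of $A$, and $u\asymp v$ when $u/v$ is bounded away from $0$ and $\infty$ for large values of the argument.
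The letter $C$ denotes a finite constant that may change from line to line.

\subsection{The stationary linear Hawkes process}
Fix an immigration intensity $\eta>0$ and a measurable reproduction function $h:\R\to[0,\infty)$ with $\mu=\int h\in(0,1)$, and put $h^\ast=h/\mu$.
A \emph{cluster} started at $x$ is a rooted tree $\T$ whose vertices $v$ carry locations $x_v$.
The root is located at $x$, and each vertex $v$ independently has children at the points of a Poisson process with intensity $h(\cdot-x_v)$.
We denote its law by $\Prob_x$, its number of vertices by $|\T|$, and the number of its vertices located in $A$ by $\T(A)$.
The size $|\T|$ is the total progeny of a subcritical Galton--Watson process with Poisson offspring, so it has moments of all orders, which depend only on $\mu$.

Let $\Pi$ be a Poisson process of trees with intensity $\nu=\eta\int\Prob_x\,\dd x$.
The stationary Hawkes process is $N=\sum_{\T\in\Pi}\sum_{v\in\T}\delta_{x_v}$, and its mean intensity is $m=\eta/(1-\mu)$.
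We call $h$ \emph{causal} if it vanishes on $(-\infty,0)$.
In that case $N$ is the usual process with conditional intensity $\eta+\int_{(-\infty,t)}h(t-u)N(\dd u)$.
Causality is assumed only where stated.

If $\Psi\ge0$ is a translation invariant function of a tree and $u\ge0$, Fubini's theorem gives
\begin{equation}
\label{eq:shift}
\int \Psi(\T)\sum_{v\in\T}u(x_v)\,\nu(\dd\T)=\eta\,\E_0\big[\Psi(\T)\,|\T|\big]\int u .
\end{equation}

\subsection{Count processes}
For a bin size $\Delta>0$, the bin-count sequence is $X_k=N\big((k\Delta,(k+1)\Delta]\big)$, $k\in\Z$.
Since $\Pi$ is Poisson, the joint cumulant of $X_{k_1},\dots,X_{k_p}$ is the $\nu$-integral of the product of the corresponding counts of $\T$.
It is therefore non-negative, and \eqref{eq:shift} gives
\begin{equation}
\label{eq:cum}
\sum_{k_2,\dots,k_p}\mathrm{cum}(X_0,X_{k_2},\dots,X_{k_p})=\eta\Delta\,\E_0|\T|^p<\infty .
\end{equation}

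\section{Strong mixing properties}
\label{sec:mixing}

For two $\sigma$-algebras, $\alpha(\mathcal F,\mathcal G)$ is the supremum of $|\Cov(\one_{\mathcal A},\one_{\mathcal B})|$ over $\mathcal A\in\mathcal F$ and $\mathcal B\in\mathcal G$.
The maximal correlation $\rho(\mathcal F,\mathcal G)$ is the supremum of $|\mathrm{Corr}(U,V)|$ over $U\in L^2(\mathcal F)$ and $V\in L^2(\mathcal G)$.
The strong mixing coefficient of $N$ and its interlaced coefficients are
\begin{gather*}
\alpha_N(r)=\alpha\big(\mathcal E((-\infty,0]),\mathcal E((r,\infty))\big),\\
\alpha^\ast_N(r)=\sup_{A,B}\alpha\big(\mathcal E(A),\mathcal E(B)\big),\qquad
\rho^\ast_N(r)=\sup_{A,B}\rho\big(\mathcal E(A),\mathcal E(B)\big),
\end{gather*}
where the suprema run over all Borel sets at distance at least $r$ from each other.
Clearly $\alpha_N\le\alpha_N^\ast\le\rho_N^\ast$.

The rates are expressed through the tail of $h$ and a transform of non-increasing functions $F:(0,\infty)\to[0,1)$:
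\begin{equation*}
H(t)=\int_{|u|>t}h(u)\,\dd u,\qquad \tau_F(r)=\sup_{n\ge1}F(r/n)^n .
\end{equation*}
Thus $\tau_H(r)$ measures the likeliest way for a line of descent to cover a distance $r$ in jumps of a common minimal length.
It always tends to $0$, and $\tau_H\asymp H$ when $H$ is regularly varying (Lemma \ref{lem:tau}).
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $N$ be a stationary Hawkes process with an arbitrary reproduction function of mass $\mu\in(0,1)$.
There is a constant $C$, depending only on $\mu$, such that for all $r>0$
\begin{equation*}
C^{-1}\tau_H(Cr)\le\alpha_N^\ast(r)\le\rho_N^\ast(r)\le C\,\tau_H(r/C).
\end{equation*}
In particular $\rho_N^\ast(r)\to0$, and $N$ is strongly mixing.
\end{theorem}

The coefficient $\alpha_N$ only compares two half-lines, and it can be of smaller order than $\alpha_N^\ast$.
The next theorem determines it for two large classes of kernels.

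\begin{theorem}
\label{thm:alpha}
\begin{itemize}
\item[(i)] Let $h$ be causal and non-increasing on $(0,\infty)$, and put $G(t)=\sup_{u\ge t}u\,h(u)$, so that $G\le\mu$.
There is a constant $C$, depending only on $\eta$ and $\mu$, such that for all $r\ge1$
\begin{equation*}
C^{-1}\tau_G(Cr)\le\alpha_N(r)\le C\,\tau_G(r/C).
\end{equation*}
\item[(ii)] Let $h$ be any reproduction function such that $H(\Lambda t)\le H(t)/2$ for some $\Lambda>1$ and all large $t$.
There is a constant $C$ such that for all large $r$
\begin{equation*}
C^{-1}\tau_H(Cr)\le\alpha_N(r)\le C\,\tau_H(r/C).
\end{equation*}
\end{itemize}
\end{theorem}

Polynomial and exponential rates can be characterised without any regularity of $h$.

\begin{corollary}
\label{cor:rates}
\begin{itemize}
\item[(i)] For each $\delta>0$, the statements $H(r)=\mathcal O(r^{-\delta})$, $\alpha_N(r)=\mathcal O(r^{-\delta})$ and $\rho_N^\ast(r)=\mathcal O(r^{-\delta})$ are equivalent.
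If $\int|t|^\delta h(t)\dd t<\infty$, then $\rho^\ast_N(r)=o(r^{-\delta})$.
\item[(ii)] If $H$ is regularly varying with negative index, then $\alpha_N\asymp\rho_N^\ast\asymp H$.
\item[(iii)] If $h$ is causal and $\kappa=\sup\{s\ge0:\int e^{st}h(t)\dd t<1\}$, then
\begin{equation*}
\limsup_{r\to\infty}r^{-1}\log\alpha_N(r)=\limsup_{r\to\infty}r^{-1}\log\rho^\ast_N(r)=-\kappa .
\end{equation*}
\end{itemize}
\end{corollary}

The upper bound of Theorem \ref{thm:main} extends to multivariate, spatial and non-stationary processes.

\begin{corollary}
\label{cor:multi}
Consider a Hawkes process on $\R^d$ with finitely many types.
Immigrants of type $i$ have intensity $\eta_i(\cdot)$, with $0<\eta_-\le\eta_i(\cdot)\le\eta_+<\infty$.
A point of type $i$ at $x$ has children of type $j$ with intensity $h_{ij}(\cdot-x)$.
Suppose that the matrix $M=(\int h_{ij})$ is non-zero and has spectral radius less than $1$.
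Put $H(t)=\sum_{i,j}\int_{|u|>t}h_{ij}$ and $F=H/(2H(0))$.
Then $\rho_N^\ast(r)\le C\tau_F(r/C)$, where $C$ depends only on $M$ and $\eta_+/\eta_-$.
In particular $\rho^\ast_N(r)\to0$, and $\rho_N^\ast(r)=o(r^{-\delta})$ if all the $h_{ij}$ have a moment of order $\delta>0$.
\end{corollary}

Appendix \ref{app:upper} proves the upper bound of Theorem \ref{thm:main} and Corollary \ref{cor:multi}.
Appendix \ref{app:lower} proves all the lower bounds and Corollary \ref{cor:rates}.
The upper bound of Theorem \ref{thm:alpha}(i) needs a different argument, given in Appendix \ref{app:mono}.

We end this section with the consequence for counts.
\citet{Bradley1992} proved that a centred, strictly stationary sequence with finite variance and $\rho^\ast(n)\to0$ has a continuous spectral density $f$, and that its partial sums satisfy the central limit theorem when $f(0)>0$.
When $f(0)=0$, the partial sums divided by $\sqrt n$ tend to $0$ in $L^2$ by Fej\'er's theorem.

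\begin{corollary}
\label{cor:clt}
Let $(X_k)$ be the bin-count sequence of any stationary Hawkes process.
Let $U_k=g(X_k,\dots,X_{k+l})$ with $\E U_0^2<\infty$.
Then the interlaced $\rho$-mixing coefficient of $(U_k)$ at lag $n>l+1$ is at most $\rho_N^\ast((n-l-1)\Delta)$.
Moreover, $n^{-1}\Var(\sum_{k=1}^nU_k)$ has a finite limit $\sigma^2\ge0$, and $n^{-1/2}\sum_{k=1}^n(U_k-\E U_k)$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{corollary}

\begin{proof}
The variable $U_k$ is measurable with respect to $\mathcal E((k\Delta,(k+l+1)\Delta])$, which gives the first claim.
The rest follows from Theorem \ref{thm:main} and the result just quoted.
\end{proof}

\section{Parametric estimation of bin-count sequences}
\label{sec:estimation}

\subsection{Spectral analysis}
The Bartlett spectrum of $N$ has density $(m/2\pi)|1-\widetilde h|^{-2}$, where $\widetilde h$ is the Fourier transform of $h$ \citep[Example 8.2(e)]{Daley2003}.
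Expanding it as a double geometric series, we find that $c_k=\Cov(X_0,X_k)$ satisfies
\begin{equation}
\label{eq:ck}
c_k=m\sum_{i,j\ge0}\mu^{i+j}\,\E\big(\Delta-|k\Delta-S_{ij}|\big)_+ .
\end{equation}
Here $S_{ij}$ is a sum of $i+j$ independent variables, $i$ with density $h^\ast$ and $j$ with density $h^\ast(-\cdot)$.
By \eqref{eq:cum}, the spectral density $f(\omega)=(2\pi)^{-1}\sum_kc_ke^{-ik\omega}$ is continuous; see \citet{CheyssonLang2022} for its expression in terms of $\widetilde h$.
So is the fourth-order spectrum
\begin{equation*}
f_4(\omega_1,\omega_2,\omega_3)=(2\pi)^{-3}\sum_{j,k,l}\mathrm{cum}(X_0,X_j,X_k,X_l)\,e^{-i(j\omega_1+k\omega_2+l\omega_3)} .
\end{equation*}
Let $f^{(n)}(\omega)=(2\pi)^{-1}\sum_{|k|<n}(1-|k|/n)c_ke^{-ik\omega}$ be the Fej\'er mean of $f$.
To control $f^{(n)}-f$ we use the condition
\begin{equation}
\label{eq:B}
\sum_{k\in\Z}|k|\,h_k^2<\infty,\qquad\text{where } h_k=\int_{k\Delta}^{(k+1)\Delta}h .
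\end{equation}
It holds if $h$ has a moment of order $1/2$.
It also holds if $h(t)=\mathcal O(1/|t|)$, and hence for every kernel with monotone tails.

\begin{proposition}
\label{prop:bias}
Under \eqref{eq:B}, $\sqrt n\,\|f^{(n)}-f\|_2\to0$.
\end{proposition}

\begin{proof}
Write $S_{ij}=\sum_lD_l$ with $i+j\ge1$.
On the event $|S_{ij}-k\Delta|<\Delta$ we have $|k|^{1/2}\le\sum_l(1+|D_l/\Delta|^{1/2})$.
An interval of length $2\Delta$ meets at most three bins.
So by \eqref{eq:B}, the sequence
\begin{equation*}
k\mapsto\E\big[(1+|D_l/\Delta|^{1/2})\,\one\{|D_l+y-k\Delta|<\Delta\}\big]
\end{equation*}
is bounded in $\ell^2$, uniformly in $y\in\R$.
Conditioning on the other summands and applying Minkowski's inequality in \eqref{eq:ck}, we get $(\sum_k|k|c_k^2)^{1/2}\le C\sum_{i,j}(i+j)\mu^{i+j}<\infty$.
Finally, $2\pi n\|f^{(n)}-f\|_2^2=\sum_kn\min(1,|k|/n)^2c_k^2$.
Each term tends to $0$ and is at most $|k|c_k^2$.
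\end{proof}

\subsection{Whittle estimation}
Let $(f_\theta)_{\theta\in\Theta}$ be the spectral densities of a parametric family of bin-count sequences, with $f=f_{\theta_0}$.
Let $\bar X$ be the sample mean, and define
\begin{equation*}
I_n(\omega)=\frac1{2\pi n}\Big|\sum_{k=1}^n(X_k-\bar X)e^{-ik\omega}\Big|^2,\qquad
\mathcal L_n(g)=\frac1{4\pi}\int_{-\pi}^\pi\Big(\log g+\frac{I_n}{g}\Big).
\end{equation*}
The Whittle estimator $\widehat\theta_n$ minimises $\mathcal L_n(f_\theta)$.
Its debiased version $\check\theta_n$, an idea due to \citet{Sykulski2019}, minimises $\mathcal L_n(f_\theta^{(n)})$.
We use the following regularity conditions.
\begin{itemize}
\item[(A1)] $\Theta\subset\R^p$ is compact, and $f_\theta(\omega)$ is positive and jointly continuous.
\item[(A2)] $f_\theta\ne f_{\theta_0}$ whenever $\theta\ne\theta_0$.
\item[(A3)] $\theta_0$ is interior to $\Theta$. Near $\theta_0$, $f_\theta(\omega)$ has jointly continuous first and second derivatives in $\theta$. The matrix $\Gamma=(4\pi)^{-1}\int\nabla\log f_{\theta_0}\nabla\log f_{\theta_0}^\top$ is invertible.
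\end{itemize}
With $\psi_0=\nabla(1/f_\theta)|_{\theta=\theta_0}$, put
\begin{equation*}
C_4=\frac1{8\pi}\iint f_4(\omega_1,\omega_2,-\omega_2)\,\psi_0(\omega_1)\psi_0(\omega_2)^\top\dd\omega_1\dd\omega_2 .
\end{equation*}

\begin{theorem}
\label{thm:whittle}
Let $h$ be any reproduction function with $\mu\in(0,1)$.
Under (A1) and (A2), both $\widehat\theta_n$ and $\check\theta_n$ converge to $\theta_0$ in probability.
If (A3) also holds, then
\begin{equation*}
\sqrt n\,(\check\theta_n-\theta_0)\longrightarrow\mathcal N\big(0,\Gamma^{-1}+\Gamma^{-1}C_4\Gamma^{-1}\big)\quad\text{in law}.
\end{equation*}
The same limit holds for $\widehat\theta_n$ under the additional condition \eqref{eq:B}.
\end{theorem}

\begin{proof}
The argument is the classical one for integrated periodograms \citep{Rosenblatt1985}, with Corollary \ref{cor:clt} supplying the central limit theorem.
For a continuous even function $\psi$, let $\xi_n(\psi)=\sqrt n\int\psi\,(I_n-f^{(n)})$.
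Let $Y=(X_k-\E X_k)_{1\le k\le n}$, and let $Q$ be the Toeplitz matrix of the Fourier coefficients of $\psi$, whose operator norm is at most $\|\psi\|_\infty$.
Then $\E[Y^\top QY]=n\int\psi f^{(n)}$ and
\begin{equation*}
n\int\psi I_n=Y^\top QY-2\bar Y\,\one^\top QY+\bar Y^2\,\one^\top Q\one .
\end{equation*}
By \eqref{eq:cum}, the covariance matrix $\Sigma$ of $Y$ has bounded operator norm, so the last two terms are $\mathcal O(\|\psi\|_\infty)$ in $L^1$.
By \eqref{eq:cum} again,
\begin{equation*}
\Var(Y^\top QY)=2\,\mathrm{tr}(Q\Sigma Q\Sigma)+\sum_{i,j,k,l}Q_{ij}Q_{kl}\,\mathrm{cum}(Y_i,Y_j,Y_k,Y_l)\le Cn\|\psi\|_\infty^2 .
\end{equation*}
Hence
\begin{equation}
\label{eq:xi}
\E|\xi_n(\psi)|\le C\|\psi\|_\infty .
\end{equation}
If $\psi$ is a trigonometric polynomial, $Y^\top QY$ is, up to boundedly many terms, a sum of the kind covered by Corollary \ref{cor:clt}.
So $\xi_n(\psi)$ is asymptotically centred normal.
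Its variance is the limit of $n^{-1}\Var(Y^\top QY)$, namely
\begin{equation*}
4\pi\int\psi^2f^2+2\pi\iint f_4(\omega_1,\omega_2,-\omega_2)\psi(\omega_1)\psi(\omega_2)\,\dd\omega_1\dd\omega_2 .
\end{equation*}
By \eqref{eq:xi} and uniform approximation, this limit theorem extends to all continuous even $\psi$, and to $\xi_n(\psi_n)$ whenever $\psi_n\to\psi$ uniformly.

By Fej\'er's theorem, $f_\theta^{(n)}\to f_\theta$ uniformly in $(\theta,\omega)$.
Under (A3) the same holds for the first two derivatives in $\theta$ near $\theta_0$.
Moreover, \eqref{eq:xi} and a finite net show that $\int\psi I_n\to\int\psi f$ in probability, uniformly over compact sets of continuous even functions.
Therefore both contrasts converge uniformly to $(4\pi)^{-1}\int(\log f_\theta+f/f_\theta)$.
By (A2) this function has the unique minimiser $\theta_0$, which proves consistency.

Under (A3), the Hessians of the contrasts converge in the same way, uniformly near $\theta_0$, to a continuous limit equal to $\Gamma$ at $\theta_0$.
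Multiplied by $4\pi\sqrt n$, the gradients at $\theta_0$ of the debiased and ordinary contrasts are respectively
\begin{equation*}
\xi_n\big(\nabla(1/f^{(n)}_{\theta})|_{\theta=\theta_0}\big)\qquad\text{and}\qquad\xi_n(\psi_0)+\sqrt n\int\psi_0\,(f^{(n)}-f).
\end{equation*}
The last term tends to $0$ under \eqref{eq:B}, by Proposition \ref{prop:bias}.
By the Cram\'er--Wold device, $\sqrt n$ times the gradient thus converges to $\mathcal N(0,\Gamma+C_4)$, and a Taylor expansion concludes.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Exponential kernel}
For $h^\ast(t)=\beta e^{-\beta t}$, $t\ge0$, Corollary \ref{cor:rates}(iii) gives the exact exponent $\kappa=\beta(1-\mu)$.

\subsection{Power law kernel}
For $h^\ast(t)=\gamma a^\gamma(a+t)^{-\gamma-1}$, $t\ge0$, Corollary \ref{cor:rates}(ii) gives
\begin{equation*}
\alpha_N(r)\asymp\rho_N^\ast(r)\asymp r^{-\gamma}\qquad\text{for every }\gamma>0 .
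\end{equation*}
The theorem of \citet{CheyssonLang2022} gives $\mathcal O(r^{-\delta})$ for $\delta<\gamma-1$, and does not apply when $\gamma\le1$.
Condition \eqref{eq:B} holds for all $\gamma>0$.
This includes the values $\gamma=0.5$ and $\gamma=1.5$, which those authors simulated but which lay outside their estimation theory.

\subsection{A kernel without moments}
For $h^\ast(t)=(e+t)^{-1}\log^{-2}(e+t)$, $t\ge0$, Theorems \ref{thm:main} and \ref{thm:alpha}(i) give
\begin{equation*}
\alpha_N(r)\asymp(\log r)^{-2},\qquad\alpha_N^\ast(r)\asymp\rho_N^\ast(r)\asymp(\log r)^{-1}.
\end{equation*}
The tail hypothesis in Theorem \ref{thm:alpha}(ii) therefore cannot be dropped.

\section{Conclusion}
\label{sec:conclusion}
Subcriticality alone makes a stationary linear Hawkes process mixing, at a rate that can be read from the tail of its kernel.
Two questions about this rate are left open.
First, we do not identify the best constants inside $\tau_H$ and $\tau_G$.
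They do not affect the order for regularly varying tails, and Corollary \ref{cor:rates}(iii) gives the exponent in the causal exponential case, but they matter for stretched exponential tails.
Second, for kernels outside both classes of Theorem \ref{thm:alpha}, we only know that $\alpha_N$ lies between the lower bound \eqref{eq:dyadic} and the upper bound of Theorem \ref{thm:main}.

\appendix
\section{Proof of the upper bound in Theorem \ref{thm:main} and of Corollary \ref{cor:multi}}
\label{app:upper}

We first collect the properties of $\tau_F$.

\begin{lemma}
\label{lem:tau}
Let $F:(0,\infty)\to[0,\mu]$ be non-increasing and not identically zero.
Then $\tau=\tau_F$ is non-increasing, takes values in $(0,\mu]$, and has the following properties.
\begin{itemize}
\item[(a)] $F(r)\le\tau(r)\le\sup_n\mu^{n-1}F(r/n)$.
Hence if $F$ is $o(1)$, $\mathcal O(r^{-\delta})$ or $o(r^{-\delta})$, so is $\tau$.
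If $F(t/2)\le DF(t)$ for some $D$ and all $t$, then $\tau\asymp F$.
\item[(b)] If $L>2$ and $\lambda=(Lr)^{-1}\log(1/\tau(r))$, then $\int_0^r\lambda e^{\lambda t}F(t)\dd t\le2/(L-2)$.
\item[(c)] If $J$ is an integer with $\mu^{J-1}\le1/4$, then $\tau(2Jr)\le4\sup_n(F(r/n)/4)^n$.
\item[(d)] If $\Lambda\ge3$, then $\tau(\Lambda r)\le\max\{F(\Lambda r),\tau(r)^2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequalities in (a) are immediate, and their consequences follow because $\mu^n$ decays faster than any power of $n$.

For (b), let $t\le r$ and $n=\lceil r/t\rceil\le2r/t$.
Then $F(t)\le F(r/n)\le\tau(r)^{1/n}\le e^{-L\lambda t/2}$, and it remains to integrate.

For (c), if $k<J$ then $F(2Jr/k)^k\le F(r)$.
If $k\ge J$, take $n=\lfloor k/J\rfloor\ge k/(2J)$; then $F(2Jr/k)^k\le F(r/n)^{Jn}\le(F(r/n)/4)^n$.

For (d), if $k\ge2$ take $n=\lfloor k/2\rfloor\ge k/3$; then $F(\Lambda r/k)^k\le F(r/n)^{2n}\le\tau(r)^2$.
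\end{proof}

The key estimate holds in a general setting.
Let $E$ be a standard Borel space, $\eta$ a $\sigma$-finite measure on $E$, and $K$ a kernel on $E$.
Define clusters as before, a vertex at $x$ having a Poisson process of children with intensity $K(x,\cdot)$.
Define $\Pi$ and $N$ from $\nu=\int\Prob_x\,\eta(\dd x)$.

A \emph{weight} is a measurable function $\varphi:E^2\to[1,\infty)$.
An edge from a parent at $x$ to a child at $y$ has weight $\varphi(x,y)$, and the weight $\varphi(\mathcal J)$ of a set $\mathcal J$ of edges is the product of their weights.
We write $[u,v]$ for the set of edges on the path between two vertices, and $d(u,v)$ for their number.
Put $K_\varphi(x,\dd y)=\varphi(x,y)K(x,\dd y)$.

\begin{proposition}
\label{prop:key}
Suppose that for some $c\ge1$ and $q\in(0,1)$,
\begin{equation}
\label{eq:H}
\sup_xK_\varphi^n(x,E)\le cq^{2n}\quad\text{and}\quad\eta K_\varphi^n\le cq^{2n}\eta\qquad\text{for all }n\ge0 .
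\end{equation}
Let $A,B\subset E$ be measurable.
Suppose that $\varphi([a,b])\ge\Phi>0$ whenever $a$ and $b$ are vertices of one tree located in $A$ and $B$ respectively.
Then
\begin{equation*}
\rho\big(\mathcal E(A),\mathcal E(B)\big)\le\varepsilon,\qquad\text{where }\varepsilon=\frac{2c^4}{(1-q)^8\,\Phi}.
\end{equation*}
\end{proposition}

By \eqref{eq:H}, clusters are almost surely finite, and the trees meeting a set of finite $\eta$-measure have finite $\nu$-measure.
Let $\T_{|A}$ be the counting measure of the locations of $\T$ in $A$.
Let $\mathcal H_A$ be the closed subspace of $L^2(\nu)$ formed by the functions of $\T_{|A}$ that vanish when $\T(A)=0$.
The first lemma reduces the problem to one tree.

\begin{lemma}
\label{lem:fock}
If $|\langle f,g\rangle|\le\varepsilon\|f\|\|g\|$ for all $f\in\mathcal H_A$ and $g\in\mathcal H_B$, then $\rho(\mathcal E(A),\mathcal E(B))\le\varepsilon$.
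\end{lemma}

\begin{proof}
We may assume $\varepsilon<1$.
For a function $U$ of $\Pi$, put $D_\T U=U(\Pi+\delta_\T)-U(\Pi)$ and $U_n(\T_1,\dots,\T_n)=\E[D_{\T_1}\cdots D_{\T_n}U]$.
The Fock space identity \citep[Theorem 1.1]{LastPenrose2011} states that, for square integrable $U$ and $V$,
\begin{equation*}
\Cov(U,V)=\sum_{n\ge1}\frac1{n!}\langle U_n,V_n\rangle_{L^2(\nu^{\otimes n})}.
\end{equation*}
Let $U$ and $V$ be bounded functions of the restrictions of $N$ to $A$ and $B$.
Then $U_n$ depends on each $\T_i$ only through its restriction to $A$, and vanishes if one of these is empty.
So $U_n\in\mathcal H_A^{\otimes n}$, and likewise $V_n\in\mathcal H_B^{\otimes n}$.
The orthogonal projection from $\mathcal H_A$ to $\mathcal H_B$ has norm at most $\varepsilon$, so its $n$-th tensor power has norm at most $\varepsilon^n\le\varepsilon$.
The Cauchy--Schwarz inequality gives $|\Cov(U,V)|\le\varepsilon(\Var\,U\,\Var\,V)^{1/2}$.
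Bounded functions are dense in $L^2$, which concludes the proof.
\end{proof}

We now build the test function.
For a finite tree, let $V_A$ and $V_B$ be the sets of vertices located in $A$ and $B$.
Put $\chi=\varphi/q$ on each edge, extended multiplicatively, and
\begin{equation*}
w(u,v)=q^{-d(u,v)}\varphi([u,v])^{1/2},\qquad W_A=\sum_{a,a'\in V_A}w(a,a'),\qquad W_B=\sum_{b,b'\in V_B}w(b,b').
\end{equation*}
The sums are over ordered pairs and include the diagonal.
When $V_A\neq\emptyset$, let $\mathcal S$ be the smallest subtree containing $V_A$, and let $\pi(y)$ be the vertex of $\mathcal S$ closest to a vertex $y$ for the distance $d$.
For $u,u'\in\mathcal S$, put
\begin{equation*}
Z(u,u')=\sum_{y\in\pi^{-1}(u)}\ \sum_{y'\in\pi^{-1}(u')}\chi\big([u,y]\cup[u',y']\big).
\end{equation*}

\begin{lemma}
\label{lem:det}
There are numbers $\beta(u,u')\ge0$, depending only on $\mathcal S$ and its locations, such that
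\begin{equation*}
W_B\le\frac1\Phi\sum_{u,u'\in\mathcal S}\beta(u,u')Z(u,u')\qquad\text{and}\qquad\sum_{u,u'\in\mathcal S}\beta(u,u')\le\frac{W_A}{(1-q)^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Say that $(a,a')\in V_A^2$ \emph{extends} $(u,u')$ if the path from $a$ to $a'$ visits $u$ and then $u'$, where any of these vertices may coincide.
Every pair $(u,u')$ of vertices of $\mathcal S$ has an extension.
Indeed, a vertex of $\mathcal S$ outside $V_A$ has degree at least two in $\mathcal S$, so the path from $u$ to $u'$ can be prolonged at each end until it reaches $V_A$.
Define
\begin{equation*}
\beta(u,u')=\sum_{(a,a')\text{ extends }(u,u')}w(a,a')\,q^{d(a,u)+d(u',a')} .
\end{equation*}
Given $(a,a')$, the pair $(u,u')$ is determined by $d(a,u)$ and $d(u',a')$.
This proves the second inequality.

For the first, let $b,b'\in V_B$, put $u=\pi(b)$ and $u'=\pi(b')$, and let $(a,a')$ extend $(u,u')$.
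Put $\mathcal J=[u,b]\cup[u',b']$ and $\mathcal I=[u,b]\cap[u',b']$; the set $\mathcal I$ is empty unless $u=u'$.
The path $[b,b']$ is the disjoint union of $[u,u']$ and $\mathcal J\setminus\mathcal I$, so
\begin{equation*}
\varphi([b,b'])=\varphi([u,u'])\,\varphi(\mathcal J)/\varphi(\mathcal I).
\end{equation*}
The hypothesis, applied to $[a,b]=[a,u]\cup[u,b]$ and $[a',b']=[a',u']\cup[u',b']$, gives
\begin{equation*}
\Phi^2\le\varphi([a,u])\,\varphi([u',a'])\,\varphi(\mathcal J)\,\varphi(\mathcal I).
\end{equation*}
Multiplying the two relations, we get $\Phi^2\varphi([b,b'])\le\varphi([a,a'])\varphi(\mathcal J)^2$.
Also $d(b,b')\le d(a,a')-d(a,u)-d(u',a')+\#\mathcal J$.
Hence
\begin{equation*}
w(b,b')\le\Phi^{-1}w(a,a')\,q^{d(a,u)+d(u',a')}\chi(\mathcal J)\le\Phi^{-1}\beta(u,u')\,\chi(\mathcal J),
\end{equation*}
and we sum over $b$ and $b'$.
\end{proof}

\begin{lemma}
\label{lem:schur}
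For every measurable $f\ge0$,
\begin{equation*}
\int_{\T(A)>0}f(\T_{|A})\,\frac{W_B}{W_A}\,\dd\nu\le\varepsilon\int_{\T(A)>0}f(\T_{|A})\,\dd\nu .
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1: conditioning.}
We use the standard decomposition of a branching process into marked and unmarked lines of descent \citep[cf.][Section I.12]{AthreyaNey1972}.
Call a vertex \emph{active} if it, or one of its descendants, is located in $A$.
When $\T(A)>0$, the active vertices form a tree $\mathcal S^+$.
It consists of $\mathcal S$ and of the path $v_0,\dots,v_n$ from the root to the most recent common ancestor $v_n$ of $V_A$.
For an active vertex $v$, let $\mathcal D_v$ consist of $v$, its inactive children and all their descendants.

Put $p(y)=\Prob_y(\T(A)=0)$ and $K'(x,\dd y)=p(y)K(x,\dd y)\le K(x,\dd y)$.
Under $\Prob_x$, the subtrees issued from the children of the root form a Poisson process with intensity $\int K(x,\dd y)\Prob_y$.
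Those that meet $A$ and those that do not form two independent Poisson processes, the second with intensity $\int K'(x,\dd y)\,\Prob_y(\cdot\mid\T(A)=0)$.
For $x\notin A$, conditioning on $\T(A)=0$ just deletes the first process.
So $\Prob_x(\cdot\mid\T(A)=0)$ is the law of a cluster with kernel $K'$.
By induction on the height of $\mathcal S^+$, it follows that, given $\mathcal S^+$ with its locations, the $\mathcal D_v$ are independent clusters with kernel $K'$.

\emph{Step 2: the trees $\mathcal D_v$.}
Let $K_\chi'=\chi K'$ and $g(x)=\sum_{k\ge0}(K'_\chi)^k(x,E)$.
By \eqref{eq:H}, $g\le g_0$, where $g_0=c/(1-q)$.
For a cluster $\mathcal D$ with kernel $K'$ and root $v$ located at $x$, we claim that
\begin{equation}
\label{eq:mom}
\E\sum_{y\in\mathcal D}\chi([v,y])=g(x)\le g_0,\qquad\E\sum_{y,y'\in\mathcal D}\chi([v,y]\cup[v,y'])\le g_0^3 .
\end{equation}
The first relation is the first moment formula.
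For the second, consider the pairs whose most recent common ancestor is $v$.
Either one member is $v$, or they lie in the subtrees of distinct children of $v$.
By the formula for the second factorial moment of a Poisson process, they contribute
\begin{equation*}
1+2K'_\chi g(x)+\big(K'_\chi g(x)\big)^2=g(x)^2\le g_0^2 .
\end{equation*}
Sorting all pairs by their most recent common ancestor, and using the branching property and the first relation, gives the claim.

Now $\pi^{-1}(u)=\mathcal D_u$ for $u\in\mathcal S\setminus\{v_n\}$, while $\pi^{-1}(v_n)=\bigcup_{i\le n}\mathcal D_{v_i}$.
If $y\in\mathcal D_v$ and $y'\in\mathcal D_{v'}$, then $[\pi(y),y]\cup[\pi(y'),y']$ is contained in $[v_0,v_n]\cup[v,y]\cup[v',y']$.
Since $\chi\ge1$, \eqref{eq:mom} and Step 1 give, for all $u,u'\in\mathcal S$,
\begin{equation*}
\E[Z(u,u')\mid\mathcal S^+]\le(n+1)^2\chi([v_0,v_n])\,g_0^3 .
\end{equation*}
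Lemma \ref{lem:det} then yields
\begin{equation}
\label{eq:cond}
\E\big[W_B/W_A\mid\mathcal S^+\big]\le\frac{g_0^3}{(1-q)^2\Phi}\,(n+1)^2\chi([v_0,v_n]).
\end{equation}

\emph{Step 3: the ancestral line.}
Put $f_0(x)=\E_x[f(\T_{|A});\,\T(A)>0,\ n=0]$.
On the event $\{n=k\}$, some vertex of generation $k$ generates a subtree which has the same restriction to $A$ as $\T$, and in which it is the most recent common ancestor of the vertices in $A$.
Summing over all vertices of generation $k$, the branching property and \eqref{eq:H} give
\begin{align*}
\int_{\T(A)>0,\ n=k}f(\T_{|A})\,\chi([v_0,v_k])\,\dd\nu
&\le q^{-k}\int f_0\,\dd(\eta K_\varphi^k)\\
&\le cq^k\int f_0\,\dd\eta\le cq^k\int_{\T(A)>0}f(\T_{|A})\,\dd\nu .
\end{align*}
Since $\T_{|A}$ is determined by $\mathcal S^+$, the lemma follows from \eqref{eq:cond} and $\sum_k(k+1)^2q^k\le2(1-q)^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
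Let $f\in\mathcal H_A$ and $g\in\mathcal H_B$.
Integrating over the trees that meet both $A$ and $B$,
\begin{equation*}
\int|fg|\,\dd\nu\le\Big(\int f^2\,\frac{W_B}{W_A}\,\dd\nu\Big)^{1/2}\Big(\int g^2\,\frac{W_A}{W_B}\,\dd\nu\Big)^{1/2}\le\varepsilon\|f\|\|g\| .
\end{equation*}
Here we used Lemma \ref{lem:schur} twice, the hypotheses being symmetric in $A$ and $B$.
Lemma \ref{lem:fock} concludes.
\end{proof}

It remains to choose the weight.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Take $E=\R$, $K(x,\dd y)=h(y-x)\dd y$ and $\varphi(x,y)=\phi(|y-x|)$.
Then \eqref{eq:H} holds with $c=1$ for any $q<1$ such that $q^2\ge\int\phi(|t|)h(t)\dd t$.
Fix $r>0$, and put
\begin{equation*}
\epsilon=\frac{1-\mu}4,\qquad L=2+\frac2\epsilon,\qquad\lambda=\frac{\log(1/\tau_H(r))}{Lr},\qquad
\phi(t)=\begin{cases}e^{\lambda t},&t\le r,\\ 1+\epsilon/\tau_H(r),&t>r.\end{cases}
\end{equation*}
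By Lemma \ref{lem:tau}(a) and (b),
\begin{equation}
\label{eq:weight}
\int(\phi(|t|)-1)h(t)\,\dd t\le\int_0^r\lambda e^{\lambda t}H(t)\,\dd t+\frac{\epsilon H(r)}{\tau_H(r)}\le2\epsilon ,
\end{equation}
so we can take $q^2=(1+\mu)/2$.
If $A$ and $B$ are at distance at least $Lr$, the jumps along a path from $A$ to $B$ have total length at least $Lr$.
If one of them is longer than $r$, the path has weight at least $\epsilon/\tau_H(r)$.
Otherwise its weight is at least $e^{\lambda Lr}=1/\tau_H(r)$.
Proposition \ref{prop:key} gives $\rho_N^\ast(Lr)\le2\epsilon^{-1}(1-q)^{-8}\tau_H(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
Let $E$ be the product of $\R^d$ and the set of types.
Use the same $\phi$, with $\tau_F$ in place of $\tau_H$ and with $\epsilon\in(0,1)$ to be chosen.
As in \eqref{eq:weight}, $\int\phi(|u|)h_{ij}(u)\dd u\le M'_{ij}$, where $M'_{ij}=M_{ij}+4H(0)\epsilon$.
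Choose $\epsilon$, depending only on $M$, so that $M'$ has spectral radius less than $1$.
Then the row and column sums of $(M')^n$ are at most $c_0q^{2n}$ for some $c_0\ge1$ and $q<1$.
So \eqref{eq:H} holds with $c=c_0\eta_+/\eta_-$, and we conclude as above.
The last assertions follow from Lemma \ref{lem:tau}(a).
\end{proof}

\section{Proof of the lower bounds and of Corollary \ref{cor:rates}}
\label{app:lower}

Let $\nu(A,B)$ be the $\nu$-measure of the trees that meet both $A$ and $B$.
By \eqref{eq:shift}, $\Var\,N(A)=\int\T(A)^2\dd\nu\le\eta|A|\,\E_0|\T|^2$.
Put $b_A=1+2(\eta|A|\,\E_0|\T|^2)^{1/2}$.

\begin{lemma}
\label{lem:lower}
For bounded Borel sets $A$ and $B$, we have $\alpha(\mathcal E(A),\mathcal E(B))\ge\nu(A,B)/(8b_Ab_B)$.
\end{lemma}

\begin{proof}
We use the interpolation of \citet{Houdre1998}.
The vector $(N(A),N(B))$ is compound Poisson.
Its L\'evy measure $\ell$ is the image of $\nu$ under $(\T(A),\T(B))$, with the origin removed; let $\ell_1$ and $\ell_2$ be its marginals.
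For $s\in[0,1]$, let $(Y_s,Y'_s)$ be compound Poisson with jump measure $s\ell+(1-s)(\ell_1\otimes\delta_0+\delta_0\otimes\ell_2)$.
Its marginal laws do not depend on $s$, and its coordinates are independent at $s=0$.
For bounded $f$ and $g$, differentiating $\E[f(Y_s)g(Y_s')]$ in $s$ gives
\begin{multline*}
\Cov\big(f(N(A)),g(N(B))\big)\\
=\int_0^1\!\!\int\E\big[(f(Y_s+i)-f(Y_s))(g(Y'_s+j)-g(Y'_s))\big]\,\ell(\dd i,\dd j)\,\dd s .
\end{multline*}
Let $f(y)$ be $y-\E N(A)$ truncated to $[-b_A,b_A]$, and define $g$ in the same way from $B$.
Both are non-decreasing, so the integrand is non-negative.
By Chebyshev's inequality, with probability at least $1/2$ both $Y_s$ and $Y_s'$ are within two standard deviations of their means.
On this event both increments are at least $1$ when $i,j\ge1$.
So the covariance is at least $\nu(A,B)/2$.
It is also at most $4b_Ab_B\,\alpha(\mathcal E(A),\mathcal E(B))$, by the usual covariance inequality for bounded variables.
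\end{proof}

Under $\Prob_0$, let $R=\max_v|x_v|$ be the radius of the cluster.
If $I$ is a Borel set and $p=\int_Ih$, a given vertex has a child with displacement in $I$ with probability $1-e^{-p}\ge p/2$.
By the branching property,
\begin{equation}
\label{eq:chain}
\Prob_0(\text{some line from the root makes $n$ successive jumps in }I)\ge(p/2)^n .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
One of the half-lines $(r/n,\infty)$ and $(-\infty,-r/n)$ has $h$-mass at least $H(r/n)/2$.
So \eqref{eq:chain} gives $\Prob_0(R>r)\ge(H(r/n)/4)^n$ for all $n$, and Lemma \ref{lem:tau}(c) gives
\begin{equation}
\label{eq:R}
\tau_H(2Jr)\le4\,\Prob_0(R>r).
\end{equation}
Next, let $(\zeta_k)_{k\in\Z}$ be independent fair bits, and let $I_k=(kr,(k+1)r]$.
Let $A$ be the union of the $I_k$ with $\zeta_k=\zeta_{k+1}=0$, and $B$ the union of those with $\zeta_k=\zeta_{k+1}=1$.
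These sets are at distance at least $r$.
Two given points more than $2r$ apart fall in $A$ and $B$ respectively with probability $1/16$.

Put $A_n=A\cap[-n,n]$ and $B_n=B\cap[-2n,2n]$.
Consider the trees rooted in $[-n,n]$ with radius in $(2r,n]$, and apply the last remark to the root and a farthest vertex.
Averaging over the bits shows that, for some choice of them,
\begin{equation*}
\nu(A_n,B_n)\ge\frac{2n\eta}{16}\,\Prob_0(2r<R\le n).
\end{equation*}
We apply Lemma \ref{lem:lower} and let $n\to\infty$.
The factor $n\eta$ cancels, and
\begin{equation}
\label{eq:Ralpha}
\Prob_0(R>2r)\le C\alpha_N^\ast(r),
\end{equation}
with $C$ depending only on $\mu$.
Together with \eqref{eq:R}, this is the claim.
\end{proof}

We turn to half-lines.
Let $P(I)$ be the $\Prob_0$-probability that some vertex satisfies $|x_v|\in I$.
For $l\ge1$, take $A=(-l,0]$ and $B=(r,r+2l]$.
A tree rooted in $A$ meets $B$ as soon as one of its vertices is displaced from the root by an amount in $(r+l,r+2l]$.
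Moreover $b_Ab_B\le Cl$.
Lemma \ref{lem:lower} and its mirror image therefore give
\begin{equation}
\label{eq:window}
P\big((r+l,r+2l]\big)\le C\alpha_N(r)\qquad(r>0,\ l\ge1),
\end{equation}
with $C$ depending only on $\eta$ and $\mu$.
Taking $r=a/2$ and $l\in\{a/2,a\}$, we obtain
\begin{equation}
\label{eq:dyadic}
P\big((a,2a]\big)\le C\alpha_N(a/2)\qquad(a\ge2).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:alpha}(i)]
Let $n\ge1$ and $t\ge4r/n$.
By monotonicity, $(t/2,t]$ has $h$-mass at least $th(t)/2$.
So \eqref{eq:chain} and \eqref{eq:dyadic} give
\begin{equation*}
(th(t)/4)^n\le P\big((nt/2,nt]\big)\le C\alpha_N(nt/4)\le C\alpha_N(r).
\end{equation*}
Taking suprema in $t$ and $n$, Lemma \ref{lem:tau}(c) yields $\tau_G(8Jr)\le C\alpha_N(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(ii)]
The upper bound is part of Theorem \ref{thm:main}.
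We may assume $\Lambda\ge3$.
By Lemma \ref{lem:tau}(a) and (d), $\tau_H(\Lambda r)\le\tau_H(r)/2$ for all large $r$.
By \eqref{eq:Ralpha} and Theorem \ref{thm:main}, we can therefore fix an integer $k$ such that, for all large $r$,
\begin{equation*}
\Prob_0(R>2^{k+1}r)\le C\tau_H(2^kr/C)\le\tau_H(4Jr)/8 .
\end{equation*}
Then \eqref{eq:R} and \eqref{eq:dyadic} give $\tau_H(4Jr)/8\le\Prob_0(2r<R\le2^{k+1}r)\le Ck\,\alpha_N(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
(i) Theorem \ref{thm:main} and Lemma \ref{lem:tau}(a) transfer the $\mathcal O$ and $o$ bounds from $H$ to $\rho_N^\ast$, and hence to $\alpha_N$.
A moment of order $\delta$ gives $H(r)=o(r^{-\delta})$.
Conversely, for $a\ge2$, \eqref{eq:chain} and \eqref{eq:dyadic} give
\begin{equation*}
H(a)\le2\,\Prob_0(R>a)\le C\sum_{k\ge0}\alpha_N(2^{k-1}a),
\end{equation*}
which transfers the $\mathcal O$ bound from $\alpha_N$ to $H$.

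(ii) Such a tail satisfies the doubling condition of Lemma \ref{lem:tau}(a) and the hypothesis of Theorem \ref{thm:alpha}(ii).

(iii) For $0<s<\kappa$, Proposition \ref{prop:key} with $\varphi(x,y)=e^{s|y-x|}$ gives $\rho_N^\ast(r)=\mathcal O(e^{-sr})$.
Conversely, suppose that $\alpha_N(r)=\mathcal O(e^{-sr})$ with $s>0$.
By \eqref{eq:window} with $l=1$, $\E_0e^{s'R}<\infty$ for all $s'<s$.
Since $|\T|$ has all moments, H\"older's inequality gives, for $0<s'<s$,
\begin{equation*}
\sum_{n\ge0}\Big(\int e^{s't}h(t)\dd t\Big)^n=\E_0\sum_{v}e^{s'x_v}\le\E_0\big[|\T|e^{s'R}\big]<\infty .
\end{equation*}
Hence $s'\le\kappa$, and so $s\le\kappa$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:alpha}(i)}
\label{app:mono}

The idea is that distant offspring of the past only perturb the immigration intensity of the future.
The effect of this perturbation is governed by a Hankel operator, as in the Gaussian theory of \citet{HelsonSarason1967}.
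We start with a first-order expansion.

\begin{lemma}
\label{lem:pert}
Let $\psi$ be a measurable $[0,1]$-valued function of a point configuration on $(0,\infty)$.
For a locally integrable $\zeta\ge0$, let $U(\zeta)$ be the mean of $\psi$ under the Poisson law with intensity $\eta+\zeta$.
For each $\zeta$ there is a function $g$ with $\|g\|_2^2\le1/\eta$ such that, for all non-negative $e\in L^1\cap L^2$,
\begin{equation*}
|U(\zeta+e)-U(\zeta)|\le\Big|\int eg\Big|+\min\big(1,\|e\|_2^2/\eta\big).
\end{equation*}
\end{lemma}

\begin{proof}
Work under the Poisson law with intensity $z=\eta+\zeta$, with points $(T_i)$.
The compensated integral $\phi\mapsto I(\phi)$ is an isometry on $L^2(z\,\dd t)$.
So $\E[\psi I(\phi)]=\int\phi gz$ for some $g$ with $\int g^2z\le1$, and in particular $\|g\|_2^2\le1/\eta$.

Put $b=\int e^2/z\le\|e\|_2^2/\eta$.
If $b>1$ the claim is trivial, so let $b\le1$.
The likelihood ratio of the intensity $z+e$ is $\mathcal R=\exp(-\int e)\prod_i(1+e(T_i)/z(T_i))$.
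It satisfies $\E\mathcal R=1$, $\E\mathcal R^2=\exp(b)$ and $\E[\mathcal R\,I(e/z)]=b=\E[I(e/z)^2]$.
Hence
\begin{equation*}
\E\big[(\mathcal R-1-I(e/z))^2\big]=\exp(b)-1-b\le b^2 .
\end{equation*}
Since $U(\zeta+e)-U(\zeta)=\E[\psi(\mathcal R-1)]$ and $\E[\psi I(e/z)]=\int eg$, the claim follows.
\end{proof}

Fix $r\ge1$, and put $L=2+4/(1-\mu)$, $D=8L+1$ and $s=r/(D-1)$.
Constants in this appendix depend only on $\eta$ and $\mu$.

\emph{Step 1: conditioning.}
Call a vertex \emph{early} if it is located in $(-\infty,0]$, or if it is located at $t>0$ and has an early parent at $x$ with $t-x\le(r-x)/D$.
By induction, all early vertices are located in $(-\infty,r)$.
By causality, the early vertices of a tree form a subtree $\T^\circ$, which is empty or contains the root.
Let $\mathcal G$ be the $\sigma$-algebra generated by these subtrees; it contains $\mathcal E((-\infty,0])$.
Put
\begin{equation*}
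k_x(t)=h(t-x)\,\one\{t>0,\ t-x>(r-x)/D\},\qquad\xi_\T=\sum_{v\in\T^\circ}k_{x_v},\qquad\xi=\sum_{\T\in\Pi}\xi_\T .
\end{equation*}
Since $\E\,\xi(t)\le\mu m$, the function $\xi$ is almost surely locally integrable.

Given $\mathcal G$, the non-early children of early vertices, together with the immigrants in $(0,\infty)$, form a Poisson process with intensity $\eta+\xi$.
Its points start independent clusters, which contain all the points of $N$ in $(r,\infty)$.
So for $\mathcal B\in\mathcal E((r,\infty))$ we have $\Prob(\mathcal B\mid\mathcal G)=U(\xi)$, with $U$ as in Lemma \ref{lem:pert}.
For $\mathcal A\in\mathcal E((-\infty,0])$, the Poincar\'e inequality for Poisson functionals \citep{Wu2000,LastPenrose2011} then gives
\begin{equation}
\label{eq:poincare}
\Cov(\one_{\mathcal A},\one_{\mathcal B})^2\le\Var\,U(\xi)\le\E\int\big(U(\xi+\xi_\T)-U(\xi)\big)^2\,\nu(\dd\T).
\end{equation}

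\emph{Step 2: Hilbert's inequality.}
Fix a realisation of $\xi$, and let $g$ be given by Lemma \ref{lem:pert} with $\zeta=\xi$.
Let $x<r$ and $y=r-x$.
Where $k_x(t)\neq0$, we have $|t-r|+y\le(t-x)+2y\le(2D+1)(t-x)$.
Hence
\begin{equation*}
k_x(t)\le\frac{(2D+1)\,G(y/D)}{|t-r|+y}.
\end{equation*}
It follows that $\|k_x\|_2^2\le CG(y/D)^2/y$ and $|\int k_xg|\le CG(y/D)\,\bar g(y)$, where
\begin{equation*}
\bar g(y)=\int_0^\infty\frac{|g(t)|}{|t-r|+y}\,\dd t .
\end{equation*}
Hilbert's inequality states that the kernel $1/(t+y)$ defines an operator of norm $\pi$ on $L^2(0,\infty)$.
Applied on each side of $r$, it gives $\int_0^\infty\bar g^2\le4\pi^2/\eta$.

By Lemma \ref{lem:pert}, the Cauchy--Schwarz inequality and $\|\xi_\T\|_2\le|\T|\max_{v\in\T^\circ}\|k_{x_v}\|_2$, we obtain
\begin{equation}
\label{eq:incr}
\big(U(\xi+\xi_\T)-U(\xi)\big)^2\le C|\T|^4\sum_{v\in\T^\circ}u(r-x_v),
\end{equation}
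where $u(y)=G(y/D)^2\,\bar g(y)^2+\min\big(1,G(y/D)^4y^{-2}\big)$.
Since $G\le1$ and $r\ge1$,
\begin{equation*}
\int_0^\infty u\le C,\qquad\int_{r/2}^\infty u\le C\,G\big(r/(2D)\big)^2 .
\end{equation*}

\emph{Step 3: early vertices beyond $r/2$.}
Let $\mathcal C$ be the event that $\T$ contains a line of descent, starting from any vertex, whose jumps are all at most $s$ and add up to at least $r/2$.
This event is translation invariant.
It occurs whenever some early vertex is located beyond $r/2$.
Indeed, if an early vertex at $t>0$ has its parent at $x$, then $-x<t-x\le(r-x)/D$.
This forces $-x<s$, and therefore $t-x\le(r+s)/D=s$.

We integrate \eqref{eq:incr} using \eqref{eq:shift}, treating separately the vertices with $x_v\le r/2$ and those with $x_v>r/2$.
The resulting bound does not depend on $\xi$, so \eqref{eq:poincare} gives
\begin{equation*}
\alpha_N(r)^2\le C\,\E_0|\T|^5\,G\big(r/(2D)\big)^2+C\,\E_0\big[|\T|^5;\mathcal C\big]\le C\,G\big(r/(2D)\big)^2+C\,\Prob_0(\mathcal C)^{1/2}.
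\end{equation*}
To bound $\Prob_0(\mathcal C)$, put $\lambda=(Ls)^{-1}\log(1/\tau_G(s))$.
By Lemma \ref{lem:tau}(b),
\begin{equation*}
\int_0^se^{\lambda t}h(t)\,\dd t\le\mu+\int_0^s\lambda e^{\lambda t}\,th(t)\,\dd t\le\mu+\frac2{L-2}=\frac{1+\mu}2 .
\end{equation*}
Summing over the starting vertex and the number of jumps of the line, Markov's inequality gives
\begin{equation*}
\Prob_0(\mathcal C)\le\E_0|\T|\;e^{-\lambda r/2}\sum_{n\ge1}\Big(\frac{1+\mu}2\Big)^n\le C\,\tau_G(s)^4 ,
\end{equation*}
because $r=8Ls$.
Since $G\le\tau_G$ and $s\ge r/(2D)$, we conclude that $\alpha_N(r)\le C\tau_G(r/(2D))$.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\small

\bibitem[Athreya and Ney(1972)]{AthreyaNey1972}
K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem[Boly et~al.(2023)]{Boly2023}
O.~Boly, F.~Cheysson and T.~H. Nguyen. Mixing properties for multivariate Hawkes processes. arXiv:2311.11730, 2023.

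\bibitem[Bradley(1992)]{Bradley1992}
R.~C. Bradley. On the spectral density and asymptotic normality of weakly dependent random fields. \emph{J. Theoret. Probab.}, 5:355--373, 1992.

\bibitem[Bradley(2015)]{Bradley2015}
R.~C. Bradley. On mixing properties of some INAR models. arXiv:1509.09303, 2015.

\bibitem[Chang and Chen(2024)]{ChangChen2024}
Y.~Chang and Q.~Chen. On the maximal correlation of some stochastic processes. arXiv:2411.17109, 2024.

\bibitem[Cheysson and Lang(2022)]{CheyssonLang2022}
F.~Cheysson and G.~Lang. Spectral estimation of Hawkes processes from count data. \emph{Ann. Statist.}, 50:1722--1746, 2022. arXiv:2003.04314.

\bibitem[Daley and Vere-Jones(2003)]{Daley2003}
D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, volume I. Springer, second edition, 2003.

\bibitem[Dion et~al.(2021)]{Dion2021}
C.~Dion, S.~Lemler and E.~L\"ocherbach. Exponential ergodicity for diffusions with jumps driven by a Hawkes process. \emph{Theory Probab. Math. Statist.}, 102, 2021.

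\bibitem[Graham(2021)]{Graham2021}
C.~Graham. Regenerative properties of the linear Hawkes process with unbounded memory. \emph{Ann. Appl. Probab.}, 31(6), 2021.

\bibitem[Hawkes(1971)]{Hawkes1971}
A.~G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika}, 58:83--90, 1971.

\bibitem[Hawkes and Oakes(1974)]{HawkesOakes1974}
A.~G. Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11:493--503, 1974.

\bibitem[Helson and Sarason(1967)]{HelsonSarason1967}
H.~Helson and D.~Sarason. Past and future. \emph{Math. Scand.}, 21:5--16, 1967.

\bibitem[Houdr\'e et~al.(1998)]{Houdre1998}
C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.}, 4:651--668, 1998.

\bibitem[Last and Penrose(2011)]{LastPenrose2011}
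G.~Last and M.~D. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields}, 150:663--690, 2011.

\bibitem[Poinas et~al.(2019)]{Poinas2019}
A.~Poinas, B.~Delyon and F.~Lavancier. Mixing properties and central limit theorem for associated point processes. \emph{Bernoulli}, 25:1724--1754, 2019.

\bibitem[Rosenblatt(1956)]{Rosenblatt1956}
M.~Rosenblatt. A central limit theorem and a strong mixing condition. \emph{Proc. Natl. Acad. Sci. USA}, 42:43--47, 1956.

\bibitem[Rosenblatt(1985)]{Rosenblatt1985}
M.~Rosenblatt. \emph{Stationary Sequences and Random Fields}. Birkh\"auser, 1985.

\bibitem[Sykulski et~al.(2019)]{Sykulski2019}
A.~M. Sykulski, S.~C. Olhede, A.~P. Guillaumin, J.~M. Lilly and J.~J. Early. The debiased Whittle likelihood. \emph{Biometrika}, 106:251--266, 2019.

\bibitem[Tang et~al.(2026)]{Tang2026}
Y.~Tang, C.~Kresin, B.~Baeumer and T.~Wang. Spectral analysis of multivariate stationary Hawkes processes. arXiv:2604.10376, 2026.

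\bibitem[Whittle(1953)]{Whittle1953}
P.~Whittle. Estimation and information in stationary time series. \emph{Ark. Mat.}, 2:423--434, 1953.

\bibitem[Witsenhausen(1975)]{Witsenhausen1975}
H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28:100--113, 1975.

\bibitem[Wu(2000)]{Wu2000}
L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields}, 118:427--438, 2000.

\end{thebibliography}

\end{document}
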